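\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf r}
\newcommand{\bh}{\mathbf h}
\newcommand{\Cx}{\mathcal C}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Points on one singular component]{Kazhdan--Lusztig polynomials at points lying on one component of the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, near any point lying on exactly one irreducible component of its singular locus, a Schubert variety in the flag variety is the product of an affine space and a variety of complexes with at most three maps. This gives a closed positive formula for the Kazhdan--Lusztig polynomial at every such point. It extends a theorem of Woo by removing the pattern avoidance hypothesis and making the irreducibility hypothesis local.
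\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For permutations $u\le w$ in $S_n$, the Kazhdan--Lusztig polynomial $P_{u,w}(q)$ records the local intersection cohomology of the Schubert variety $X_w$ at the Schubert point $e_u$ \cite{KL1,KL2}. It equals $1$ exactly when $e_u$ is a smooth point \cite{Deo}. The components of the singular locus are known \cite{BW,Cor,KLR,Man1}, and so are the singularity and the polynomial at the generic point of each component \cite{BW,Cor,Man2}. Much less is known at the other singular points.

Woo \cite{Woo}, settling a conjecture of Billey and Braden \cite{BB}, proved that $P_{id,w}(1)=2$ if the singular locus of $X_w$ is irreducible and $w$ avoids
\begin{equation}\label{eq:six}
653421,\quad 632541,\quad 463152,\quad 526413,\quad 546213,\quad 465132.
\end{equation}
Gaetz and Gao \cite{GG} found the smallest positive exponent in $P_{id,w}(q)$ for all $w$. Recently Burrull, Li, and Zeng \cite{BLZ} determined $P_{id,w}(q)$ when the singular locus is irreducible and $P_{id,w}(1)=3$.

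In this paper we determine both the singularity and the polynomial at every point which lies on exactly one component of the singular locus. We assume nothing about patterns, about $P_{u,w}(1)$, or about components that miss the point.

The answer involves the following objects. Let $\br=(r_1,\dots,r_{k-1})$ and $\bh=(h_1,\dots,h_k)$ be sequences of nonnegative integers. Put $r_0=r_k=0$, and let $V_i$ be a vector space of dimension $n_i=r_{i-1}+h_i+r_i$. The {\bf variety of complexes} is
$$\Cx(\br,\bh)=\{(\partial_i\colon V_i\to V_{i+1})_{1\le i<k}\mid \partial_{i+1}\partial_i=0,\ \rk\partial_i\le r_i\}.$$
Cut $\{1,\dots,\sum n_i\}$ into consecutive intervals $I_i$ of sizes $n_i$. Let $u_{\br,\bh}$ be the permutation reversing each $I_i$. Let $w_{\br,\bh}$ be the permutation which, along with its inverse, is decreasing on each $I_i$, and whose graph has $h_i$ points in $I_i\times I_i$ and $r_i$ points in each of $I_i\times I_{i+1}$ and $I_{i+1}\times I_i$. We call $(\br,\bh)$, and the Bruhat interval $[u_{\br,\bh},w_{\br,\bh}]$, {\bf standard} in the following cases.
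\begin{enumerate}
\item[I:] $\br=(r_1,r_2,r_3)$ and $\bh=(0,g,h,0)$, with $r_2,g,h\ge1$.
\item[IIA:] $\br=(r_1,r_2)$ and $\bh=(g,0,h)$, with $r_1,r_2\ge1$.
\item[IIB:] $\br=(r_1,r_2)$ and $\bh=(0,h,0)$, with $r_1,r_2,h\ge1$.
\end{enumerate}
Write $N_{u,w}$ for the intersection of $X_w$ with the opposite Schubert cell through $e_u$.

\begin{theorem}\label{thm:main}
For $u\le w$ in $S_n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The point $e_u$ lies on exactly one irreducible component of the singular locus of $X_w$.
\item[(b)] There are a standard $(\br,\bh)$ and an $x\in[u,w]$ such that $[u_{\br,\bh},w_{\br,\bh}]$ has an interval pattern embedding into $[x,w]$ and
$$N_{u,w}\cong\Cx(\br,\bh)\times\mathbb A^{\ell(x)-\ell(u)}.$$
\end{enumerate}
\end{theorem}

The parameters are obtained from $(u,w)$ by at most $n^2$ elementary moves, described in Section~\ref{sec:reduce}. To state the resulting formula, let $\qb mj$ denote the Gaussian binomial coefficient, and put
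$$\Phi_h(a,b)=\sum_{j\ge0}q^{j(j+h)}\qb aj\qb bj.$$

\begin{theorem}\label{thm:poly}
In the situation of Theorem~\ref{thm:main}, $P_{u,w}(q)$ equals $\qb{r_1+r_2}{r_1}$ in case IIA and $\Phi_h(r_1,r_2)$ in case IIB. In case I with $g\le h$,
\begin{equation}\label{eq:I}
P_{u,w}(q)=\sum_{s\ge0}q^{s(s+h)}\qb{r_3}{s}\qb{r_1+g+r_2}{r_2-s}\Phi_g(r_1,s).
\end{equation}
For $g>h$, exchange $g$ with $h$ and $r_1$ with $r_3$.
\end{theorem}

For example, $w=47318625$ is $w_{\br,\bh}$ for $\br=(1,1,1)$ and $\bh=(0,1,1,0)$, so $P_{id,w}(q)=1+q+2q^2+q^4$. Woo's theorem is contained in the next corollary, whose proof shows where the six patterns come from.

\begin{corollary}\label{cor:woo}
Suppose $X_v$ is the only component of the singular locus of $X_w$ containing $e_u$. Then $P_{u,w}(1)=2$ if and only if either $\br=(1,1)$, or $\br=(0,1,0)$ and $\min\{g,h\}=1$. In that case $P_{u,w}=P_{v,w}$. In all other cases $w$ contains one of the patterns \eqref{eq:six}.
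\end{corollary}

Similarly, the polynomials in Theorem~\ref{thm:poly} with value $3$ at $q=1$ are $1+q^j+q^{j+1}$ and $1+q+q^{j+1}$ for $j\ge1$. These are the ones found for $u=id$ in \cite{BLZ}.

Theorem~\ref{thm:main} is the main new result. For a generic point of a component it is due to Manivel \cite{Man2} and Cortez \cite{Cor}. Varieties of complexes were realized inside Schubert varieties by Musili and Seshadri \cite{MS}. Fang and Reineke \cite{FR} computed their local intersection cohomology when no two consecutive $h_i$ are nonzero, which covers the varieties in cases IIA and IIB. Case I with $r_1=r_3=0$ is a determinantal variety, covered by \cite{LS}. We include a short calculation that treats all three cases.

Unlike \cite{Woo,BLZ}, we use no resolution of singularities. We simplify the pair $(u,w)$ by moves that change $N_{u,w}$ only by a factor $\mathbb A^1$, and then show that a pair with one singular component which admits no move is standard. The main tool is the support of the difference of the rank functions of $u$ and $w$, which is also central in \cite{BW}.

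\section{Preliminaries}

\subsection{Kazhdan--Lusztig varieties}\label{sec:klvar}

Our conventions are those of \cite{Woo}. The {\bf rank function} is $r_w(p,t)=\#\{i\le p\mid w(i)\le t\}$, and $u\le w$ means $r_u\ge r_w$. The variety $X_w\subseteq GL_n/B$ consists of the flags $F_\bullet$ with $\dim(F_p\cap E_t)\ge r_w(p,t)$ for all $p,t$, where $E_\bullet$ is the standard flag.

Let $\Omega_u=B_-uB/B$, so that $N_{u,w}=X_w\cap\Omega_u$. The standard affine neighborhood of $e_u$ in $X_w$ is $N_{u,w}\times\mathbb A^{\ell(u)}$ \cite[Appendix]{KL1}. Hence $N_{u,w}$ is an irreducible affine variety of dimension $\ell(w)-\ell(u)$, and it is normal \cite{RR}. The components of its singular locus correspond to the components of the singular locus of $X_w$ through $e_u$. A $\mathbb C^*$-action contracts $N_{u,w}$ to $e_u$, so $P_{u,w}$ is the intersection cohomology Poincar\'e polynomial of $N_{u,w}$. Identifying $\Omega_u$ with $U_-u\cap uU_-$, where $U_-$ is the lower unitriangular group, and inverting matrices gives $N_{u,w}\cong N_{u^{-1},w^{-1}}$.

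An {\bf interval pattern embedding} of $[x',w']$ into $[x,w]$ is a set of indices on which $x$ and $w$ have the patterns $x'$ and $w'$, and off which they agree, such that $\ell(w)-\ell(x)=\ell(w')-\ell(x')$. In this situation $N_{x,w}\cong N_{x',w'}$ \cite[Thm.~4.2]{WY}.

\subsection{Varieties of complexes}\label{sec:complexes}

Let $u=u_{\br,\bh}$, $w=w_{\br,\bh}$, and $p_i=n_1+\dots+n_i$. We recall why, over any field,
\begin{equation}\label{eq:MS}
N_{u,w}\cong\Cx(\br,\bh).
\end{equation}
All ascents of $w$ and $w^{-1}$ are among the $p_i$. So by \cite{Ful}, $X_w$ is defined by
$$F_{p_i}\subseteq E_{p_{i+1}},\qquad E_{p_i}\subseteq F_{p_{i+1}},\qquad \dim(F_{p_i}\cap E_{p_i})\ge p_i-r_i.$$
A flag in $\Omega_u$ is represented by a unique matrix $(1+\partial)u$ with $\partial$ strictly block lower triangular. The first conditions say that the only nonzero blocks of $\partial$ are maps $\partial_i\colon V_i\to V_{i+1}$. The second say the same of $(1+\partial)^{-1}-1$, which means $\partial^2=0$. The third say that $\rk\partial_i\le r_i$. This proves \eqref{eq:MS}. Choosing first the images of the $\partial_i$ and then the maps gives
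\begin{equation}\label{eq:dim}
\dim\Cx(\br,\bh)=\sum_i r_i(r_i+r_{i+1}+h_i+h_{i+1}).
\end{equation}

\subsection{Cells and zeros}

In combinatorial arguments, a {\bf point} is a point $(i,w(i))$ of the graph of $w$, drawn in Cartesian coordinates. It lies in column $i$ and row $w(i)$, and we write $\hgt$ for the row number, or height, of a point. A {\bf cell} is a pair $(p,t)$ with $0\le p,t\le n$, drawn at $(p+\frac12,t+\frac12)$. We use compass directions for both.

An object lies {\bf between} two points or cells if it is in the open rectangle having them as opposite corners. Two objects are {\bf visible} from each other if no point lies between them. For points $a$ and $c$, let $\square(a,c)$ be the set of cells between them.

Given a set $D$ of cells, call the cells outside $D$ {\bf zeros}. We say $D$ is {\bf admissible} if every cell with a coordinate $0$ or $n$ is a zero and the following holds.
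\begin{enumerate}
\item[$(*)$] If two zeros $(p,t)$ and $(p',t')$ with $p\le p'$ and $t\le t'$ are visible from each other, then $(p,t')$ and $(p',t)$ are zeros.
\end{enumerate}
A union of admissible sets is admissible. For $u\le w$, the support $D_u$ of $d=r_u-r_w$ is admissible. Indeed, in the situation of $(*)$, the quantity $d(p,t)+d(p',t')-d(p,t')-d(p',t)$ counts elements of the graph of $u$, so it is nonnegative.

Applying $(*)$ with one zero on the boundary shows that a zero can be {\bf pushed} to an adjacent zero in four ways:
\begin{itemize}
\item right, across a column whose point is below it;
\item left, across a column whose point is above it;
\item up, across a row whose point is to its left;
\item down, across a row whose point is to its right.
\end{itemize}

\subsection{Singular locus of Schubert varieties}\label{sec:sing}

Let $z$ be a cell, and let $a$ and $c$ be points NW and SE of $z$, both visible from $z$. Let $\Gamma(a,z,c)$ be the set of cells of $\square(a,c)$ visible from $z$. Among the points between $a$ and $c$ that are visible from $z$, let $J$ consist of those SW of $z$ and $K$ of those NE of $z$. Both are decreasing sequences. Every point between $a$ and $c$ is weakly SW of a point of $J$ or weakly NE of a point of $K$. A cell of $\square(a,c)$ lies in $\Gamma(a,z,c)$ unless it is SW of a point of $J$ or NE of a point of $K$.

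Replacing $a$, $c$, $J$, $K$ by the outer SW and NE corners of this shape gives a permutation $v$ for which $r_v-r_w$ is the indicator function of $\Gamma(a,z,c)$. In particular $\Gamma(a,z,c)$ is admissible. We call it a {\bf type I region} if $J$ and $K$ are nonempty.

A {\bf cross} is a sequence of points $(a,b,c,e)$ forming the pattern $3412$, such that the points between $a$ and $e$ are the same as those between $b$ and $c$ and form a decreasing sequence $M$. This is a reduced critical $3412$ embedding in the language of \cite{Woo}. Let $A_1$ be the set of points outside $M$ between $a$ and $c$, and $A_2$ the set of points outside $M$ between $b$ and $e$. The {\bf region} of the cross consists of the cells of $\square(a,c)$ not SW of a point of $A_1$, together with the cells of $\square(b,e)$ not NE of a point of $A_2$. It is a {\bf type II region} if $M$ or $A_1\cup A_2$ is empty.

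The following is the description of the singular locus from \cite{BW,Cor,KLR,Man1}, in the graphical form of \cite[Sect.~2.4]{Woo}.

\begin{theorem}\label{thm:sing}
The components of the singular locus of $X_w$ are the $X_v$ for which $r_v-r_w$ is the indicator function of a region of type I or II. Hence the components through $e_u$ correspond to the regions of type I or II contained in $D_u$.
\end{theorem}

If $M$ and $A_1$ are both nonempty, the region of a cross contains a type I region with corners $a,c$, with $K=M$ and $J\subseteq A_1$. To see this, take any $z$ which is NE of all of $A_1$ and SW of all of $M$. Likewise, if $M$ and $A_2$ are nonempty, it contains one with corners $b,e$, with $J=M$ and $K\subseteq A_2$.

\section{Reduction of pairs}\label{sec:reduce}

Let $u\le w$, and let $s$ be an adjacent transposition with $ws<w$. Consider the following familiar {\bf moves}, together with the versions of the first two for left multiplication.
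\begin{enumerate}
\item[(M1)] If $us>u$, replace $(u,w)$ by $(us,w)$.
\item[(M2)] If $us<u$ and $u\not\le ws$, replace $(u,w)$ by $(us,ws)$.
\item[(M3)] If a left-to-right maximum or right-to-left minimum of $w$ also lies on the graph of $u$, delete it from both permutations.
\end{enumerate}
Each move decreases $n+2\ell(w)-\ell(u)$. So after at most $n^2$ moves we reach a pair to which no move applies. We call such a pair {\bf reduced}.

\begin{lemma}\label{lem:moves}
Suppose a move takes $(u,w)$ to $(u',w')$.
\begin{enumerate}
\item[(a)] $N_{u,w}$ is isomorphic to $N_{u',w'}\times\mathbb A^1$ or to $N_{u',w'}$.
\item[(b)] If a standard interval embeds into $[x',w']$ with $x'\ge u'$, then it embeds into $[x,w]$ for some $x\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By inversion we may ignore the left-handed moves.

(a) Let $\pi$ be the $\mathbb P^1$-bundle forgetting the subspace indexed by $s$, and write $\{u,us\}=\{y<ys\}$. Over $\Omega=\pi(\Omega_y)$ lie the two cells $\Omega_{ys}\cong\Omega$ and $\Omega_y\cong\Omega\times\mathbb A^1$. Put $Y=\Omega\cap\pi(X_w)$. As $X_w$ is a union of fibers, $N_{ys,w}\cong Y$ and $N_{y,w}\cong Y\times\mathbb A^1$. This settles (M1).

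For (M2), the map $X_{ws}\to\pi(X_w)$ is proper and birational. Since $ys\not\le ws$, the preimage of $Y$ is $N_{y,ws}$. A proper map of affine varieties is finite, and $Y$ is normal, so $N_{y,ws}\cong Y$.

For (M3), suppose by symmetry that the point $(i,j)$ is a left-to-right maximum of $w$. It is then a left-to-right maximum of every $y\le w$ with $y(i)=j$, and so takes part in exactly $j-i$ inversions of $y$. Thus $[u',w']$ embeds into $[u,w]$.

(b) For (M1) take $x=x'$, and for (M3) reinsert the deleted point into $x'$. For (M2), put $x=x's$. If $x<x'$, the lifting property of Bruhat order would give $u\le x'\le ws$, which is false. So $x>x'$, whence $u\le x\le w$ and $\ell(w)-\ell(x)=\ell(w')-\ell(x')$.

It remains to see that the two positions exchanged by $s$ are not both embedding indices, for then the patterns survive. If they were, they would form an ascent $s'$ of $u_{\br,\bh}$, at the boundary of two nonempty intervals $I_i$ and $I_{i+1}$. For standard parameters this forces $r_i\ge1$, so $u_{\br,\bh}s'\le w_{\br,\bh}$ by the conditions in Section~\ref{sec:complexes}. Then $u\le x's\le w'=ws$, a contradiction.
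\end{proof}

In particular, moves change neither $P_{u,w}$ nor the number of singular components through $e_u$.

\section{Reduced pairs with one singular component}\label{sec:classify}

Let $(u,w)$ be reduced. The maximal intervals $C_i=(p_{i-1},p_i]$ on which $w$ decreases are the {\bf column blocks} $C_1,\dots,C_k$. Those on which $w^{-1}$ decreases are the {\bf row blocks} $R_1,\dots,R_l$, with $R_j=(t_{j-1},t_j]$. We also regard a block as a set of points, and write $\hi(C)$ and $\lo(C)$ for the largest and smallest heights in a column block $C$. Since (M1) does not apply, $u$ decreases on column blocks and $u^{-1}$ decreases on row blocks.

Call a block {\bf northern} if it contains a left-to-right maximum of $w$, and {\bf southern} if it contains a right-to-left minimum. Such a point is necessarily the NW end, respectively the SE end, of the block.

We use two symmetries: {\bf transposition}, which inverts $u$ and $w$, and {\bf rotation}, which conjugates them by $w_0$. Both preserve reducedness and the number of singular components through $e_u$, and both exchange northern with southern. Transposition exchanges rows with columns, while rotation reverses the order of the blocks.

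The next two lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:red}
Let $(u,w)$ be reduced.
\begin{enumerate}
\item[(a)] If $\lo(C_i)\le t<\hi(C_i)$, then $(p_{i-1},t)$ or $(p_i,t)$ is in $D_u$.
\item[(b)] If a left-to-right maximum $(i,j)$ lies in the row block $(t,j]$, then $u(i)\le t$ and $(i,t)\in D_u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:key}
Suppose $(u,w)$ is reduced and $e_u$ lies on exactly one component of the singular locus. Then the northern column blocks are $C_1,\dots,C_{k-1}$, and the southern ones are $C_2,\dots,C_k$.
\end{lemma}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:moves} and \eqref{eq:MS}, it is enough to show that a reduced pair satisfying (a) is $(u_{\br,\bh},w_{\br,\bh})$ with $(\br,\bh)$ standard. The dimension of the affine factor then follows by comparing dimensions.

By Lemma~\ref{lem:key} and its transpose, $k=l$, and the $i$th left-to-right maximum lies in $C_i\times R_{i+1}$. Lemma~\ref{lem:red}(b) gives $u(C_i)\subseteq[1,t_i]$ for all $i$, so $p_i\le t_i$. By transposition $p_i=t_i$. Therefore $u$ preserves each $C_i$, and it reverses it.

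The positions of the left-to-right maxima also give $w(C_i)\subseteq[1,p_{i+1}]$ for $i<k$, and the same holds for $w^{-1}$. So the graph of $w$ meets $C_i\times C_j$ only when $|i-j|\le1$. It has the same number $r_i\ge1$ of points in $C_i\times C_{i+1}$ as in $C_{i+1}\times C_i$. Thus $(u,w)=(u_{\br,\bh},w_{\br,\bh})$ for some $\bh$.

The stabilizer of the subspaces $E_{p_i}$ is a connected group which preserves $X_w$ and moves $e_{id}$ to $e_u$. Hence every singular component of $X_w$ contains $e_u$, and $w$ has only one region of type I or II in all.

Let $a_i$ be the last point in $C_i\times C_{i+1}$ and $c_i$ the first point in $C_{i+1}\times C_i$. If $h_ih_{i+1}>0$, then $\Gamma(a_i,(p_i,p_i),c_i)$ is a type I region. For $1<j<k$, the points $(a_{j-1},a_j,c_{j-1},c_j)$ form a cross with
$$(|A_1|,|M|,|A_2|)=(h_{j-1},h_j,h_{j+1}).$$
This gives a type II region unless $h_{j-1}h_j>0$ or $h_jh_{j+1}>0$.

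Suppose all the products $h_ih_{i+1}$ vanish. Then $k\le3$. For $k\le2$ the variety $\Cx(\br,\bh)$ would be an affine space, so $k=3$ and we are in case IIA or IIB. Otherwise $h_ih_{i+1}>0$ for exactly one $i$, and every $j$ with $1<j<k$ is $i$ or $i+1$. Adding an empty block at either end if necessary, we are in case I.
\end{proof}

\section{Calculation of $P_{u,w}(q)$}\label{sec:calc}

\subsection{The recursion}

Fix $\bh$, let $(u,w)=(u_{\br,\bh},w_{\br,\bh})$, and write $P_{\br}=P_{u,w}$ and $\delta=\dim\Cx(\br,\bh)$. Here we allow any $\br\ge0$. For a complex $\partial$, define $\br'$ by $r_i'=r_i-\rk\partial_i$.

If the flag of $\partial$ lies in the Schubert cell of $x$, then $P_{x,w}=P_{\br'}$. Indeed, the graph of $x$ has $\rk\partial_i$ elements in each of $I_i\times I_{i+1}$ and $I_{i+1}\times I_i$, and the rest lie in the diagonal blocks. Using (M1), make $x$ and $x^{-1}$ decreasing on each $I_i$. The off-diagonal elements are then the outermost points of $w$ in their blocks. Deleting them by (M3) leaves $(u_{\br',\bh},w_{\br',\bh})$.

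The $R$-polynomial $R_{u,x}(q)$ counts the $\mathbb F_q$-points of $\Omega_u$ in the cell of $x$ \cite[Appendix]{KL1}. So the defining relation for $P_{u,w}$ becomes
\begin{equation}\label{eq:rec}
\sum_{\partial\in\Cx(\br,\bh)(\mathbb F_q)}P_{\br'}(q)=q^{\delta}P_{\br}(q^{-1}).
\end{equation}
Together with $P_0=1$ and $\deg P_{\br}<\delta/2$ for $\br\ne0$, this determines all the $P_{\br}$.

\subsection{Proof of Theorem~\ref{thm:poly}}

We check that the stated polynomials have these properties.

In case IIA, $\qb{r_1'+r_2'}{r_1'}$ counts the $r_1$-dimensional subspaces between $\im\partial_1$ and $\ker\partial_2$. Choosing the subspace first, the sum in \eqref{eq:rec} is $q^{\delta-r_1r_2}\qb{r_1+r_2}{r_1}$, as required. Also $2r_1r_2<\delta$ for $\br\ne0$.

Now let $\br=(a,b,c)$ and $\bh=(0,g,h,0)$ with $0\le g\le h$, and consider the right side of \eqref{eq:I}. Taking $a=g=0$ gives case IIB, so this covers both remaining cases. By \eqref{eq:dim},
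$$\delta=a^2+b^2+c^2+ab+bc+g(a+b)+h(b+c).$$

Expand $\Phi_g(a,s)$ as a sum over $j$. The term indexed by $(s,j)$ is nonzero only if $\bar a=a-j$, $\bar b=b-s$, $\bar c=c-s$, and $\bar s=s-j$ are nonnegative. Its degree is $\epsilon=s(c+h)+\bar b(a+g+s)+j(a+g+\bar s)$, and
\begin{align*}
\delta-2\epsilon={}&(h-g)\bar b+h\bar c+g(\bar a+\bar s)\\
&+(\bar a^2-\bar a\bar b+\bar b^2)+\bar c(\bar c+b)+\bar s(\bar s+\bar b)+as.
\end{align*}
This is positive unless $a=b=c=0$, which proves the degree bound.

Let $S_{g,h}(a,b,c)$ be the sum in \eqref{eq:rec} for our polynomials. The factor $\qb{a'+g+b'}{b'-s}$ counts the subspaces of codimension $b-s$ in $V_2$ between $\im\partial_1$ and $\ker\partial_2$. The factor $\qb{c'}{s}$ counts the subspaces of codimension $s$ in $V_4$ containing $\im\partial_3$. Choosing the subspaces first,
\begin{equation}\label{eq:S}
S_{g,h}(a,b,c)=\sum_sq^{s(s+h)}\qb cs\qb{n_2}{b-s}\,T_s\,L(b-s,n_3,c-s).
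\end{equation}
Here $T_s$ is the sum of $\Phi_g(a-\rk A,s)$ over all linear maps $A\colon\mathbb F_q^a\to\mathbb F_q^{a+g+s}$, and $L(x,m,y)$ is the number of complexes $\mathbb F_q^x\to\mathbb F_q^m\to\mathbb F_q^y$.

Let $\rho_i(x,y)=\qb xi\qb yi|GL_i(\mathbb F_q)|$ be the number of $x\times y$ matrices of rank $i$. A map $\mathbb F_q^x\to\mathbb F_q^m$ of rank $\tau$ contributes $q^{y(m-\tau)}$ to $L(x,m,y)$ and $q^{y(x-\tau)}$ to $L(y,x,m)$. Hence
$$L(x,m,y)=q^{y(m-x)}L(y,x,m)=q^{y(m-x)}\sum_i\rho_i(x,y)\,q^{m(x-i)}.$$
Substitute this into \eqref{eq:S} and put $\sigma=s+i$. The exponent of $q$ becomes $n_3(b+c-\sigma)-bc$, and
$$\qb cs\qb{n_2}{b-s}\rho_i(b-s,c-s)=\qb c\sigma\qb{n_2}{b-\sigma}\rho_i(\sigma,a+g+\sigma).$$
Moreover $\sum_i\rho_i(\sigma,a+g+\sigma)T_{\sigma-i}=S_{0,g}(0,a,\sigma)$, as one sees by choosing the last map of the complex first. Therefore
\begin{equation}\label{eq:step}
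S_{g,h}(a,b,c)=\sum_\sigma q^{n_3(b+c-\sigma)-bc}\qb c\sigma\qb{n_2}{b-\sigma}S_{0,g}(0,a,\sigma).
\end{equation}

Suppose \eqref{eq:rec} holds for each $S_{0,g}(0,a,\sigma)$. This says that it equals $q^{\delta'}\Phi_g(a,\sigma)|_{q\mapsto q^{-1}}$, where $\delta'=a(a+g)+\sigma(a+g+\sigma)$. We have
$$n_3(b+c-\sigma)-bc+\delta'=\delta-\sigma(c+h)-(b-\sigma)(a+g+\sigma).$$
Since inverting $q$ multiplies $\qb mj$ by $q^{-j(m-j)}$, equation \eqref{eq:step} then gives \eqref{eq:rec} for $S_{g,h}(a,b,c)$, term by term. Now \eqref{eq:rec} holds for $S_{0,0}(0,0,\sigma)=q^{\sigma^2}$. It therefore holds for every $S_{0,h}(0,b,c)$, and then for every $S_{g,h}(a,b,c)$. \qed

\subsection{Consequences}

\begin{proof}[Proof that (b) implies (a) in Theorem~\ref{thm:main}]
By the formulas, $P_{\br'}\ne1$ exactly when $r_2'\ge1$ in case I, and exactly when $r_1',r_2'\ge1$ in the other cases. By \cite{Deo}, these conditions define the singular locus of $\Cx(\br,\bh)$. It is thus another variety of complexes, and so is irreducible by \eqref{eq:MS}.
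\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:woo}]
In cases IIA and IIB we have $P_{u,w}(1)=\binom{r_1+r_2}{r_1}$. In \eqref{eq:I}, the term $s=0$ contributes $\binom{r_1+g+r_2}{r_2}\ge2$, and the term $s=1$ is nonzero if $r_3\ge1$. This gives the criterion. When it holds, $P_{u,w}=P_{v,w}$ by monotonicity \cite{Irv}.

By Theorem~\ref{thm:main}, $w$ contains the pattern $w_{\br,\bh}$, and hence every pattern obtained by decreasing the parameters. In case I, the conditions $r_2\ge2$, $\min\{g,h\}\ge2$, $r_1\ge1$, and $r_3\ge1$ produce the first four patterns of \eqref{eq:six}, in that order. In the other cases, $r_1\ge2$ and $r_2\ge2$ produce the last two.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

We now supply the proofs omitted from Section~\ref{sec:classify}. Unless another admissible set is named, zeros are taken with respect to $D=D_u$.

\begin{proof}[Proof of Lemma~\ref{lem:red}]
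(a) Take $p,p+1\in C_i$ with $w(p)>t\ge w(p+1)$. As (M1) and (M2) do not apply, $u\le ws_p$, so $d(p,t)>0$. Both $u$ and $w$ decrease on $C_i$. Thus $d(p,t)=d(p_{i-1},t)$ if $u(p)>t$, and $d(p,t)=d(p_i,t)$ if $u(p)\le t$.

(b) From $u\le w$ we get $u(i)\le j$ and $u^{-1}(j)\ge i$. We have $u(i)\ne j$ by (M3). If $t<u(i)<j$, then $u^{-1}(j)<i$, because $u^{-1}$ decreases on $(t,j]$. So $u(i)\le t$, and $d(i,t)=d(i-1,t)+1$.
\end{proof}

\subsection{Open pairs}

Let $z\in D$. Call a rectangle of cells containing $z$ {\bf good} if its NW and SE corner cells are visible from $z$, and all of its cells that are visible from $z$ lie in $D$. For instance, $\{z\}$ is good.

\begin{lemma}\label{lem:extend}
Let $Q$ be a maximal good rectangle. There are points $a$ and $c$, NW and SE of $z$, with $\square(a,c)\subseteq Q$. Consequently they are visible from $z$, and $\Gamma(a,z,c)\subseteq D$.
\end{lemma}

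\begin{proof}
Let $Q=[p^-,p^+]\times[t^-,t^+]$. It contains no boundary cell, since the cells in line with $z$ are visible from $z$. By symmetry it suffices to find a point NW of $z$ in a column $\ge p^-$ and a row $\le t^++1$. Suppose there is none. Then enlarging $Q$ by one step leftwards or upwards keeps its NW and SE corners visible. By maximality, there are zeros $y=(p^--1,t)$ and $y'=(p,t^++1)$ visible from $z$, with $(p,t)\in Q$.

A point between $y$ and $y'$ cannot be NW of $z$, by assumption. It cannot be SE of $z$, because the SE corner of $Q$ is visible. It cannot be SW or NE of $z$, because $y$ and $y'$ are visible. So there is no such point, and $(p,t)$ is a zero by $(*)$. For the same reasons $(p,t)$ is visible from $z$, which contradicts the goodness of $Q$.
\end{proof}

From now on $(u,w)$ is reduced, and $D$ contains exactly one region of type I or II. If it has type I, we denote it by $\Gamma$, its NW and SE corner points by $\alpha$ and $\gamma$, and its two decreasing sequences by $J$ and $K$.

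Call a cross {\bf covered} if its region lies in $D$. By Section~\ref{sec:sing}, in type II there is only one covered cross. In type I, each covered cross $(a,b,c,e)$ is of one of two kinds:
\begin{itemize}
\item {\bf lower}, with $b=\alpha$, $e=\gamma$, $M=J$, and $K\subseteq A_2$;
\item {\bf upper}, with $a=\alpha$, $c=\gamma$, $M=K$, and $J\subseteq A_1$.
\end{itemize}
Transposition preserves the two kinds, and rotation exchanges them.

A pair of points $(x,x')$, with $x$ SW of $x'$, is {\bf open} if $\square(x,x')\subseteq D$. An ascent $p$ of $w$ is {\bf open} if the points in columns $p$ and $p+1$ form an open pair.

\begin{lemma}\label{lem:open}
Open pairs occur only in type I, and they belong to $J\times K$. Hence $w$ has at most one open ascent. If a covered cross exists, then neither $w$ nor $w^{-1}$ has an open ascent.
\end{lemma}

\begin{proof}
First let $(x,x')$ be an open pair of mutually visible points. Let $z$ be the SE corner cell of $\square(x,x')$. This rectangle is good; enlarge it to a maximal one $Q$, and take $a$ and $c$ from Lemma~\ref{lem:extend}. The point $c$ is SE of both $x$ and $x'$.

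If $a$ is NW of both, then $\Gamma(a,z,c)$ is a type I region. It must be $\Gamma$, and $(x,x')\in J\times K$. Otherwise, either $a$ is NW of $x$ and SW of $x'$, or $a$ is NE of $x$ and NW of $x'$. Accordingly, $(a,x')$ or $(x,a)$ is an open pair of mutually visible points, since its cells lie in the part of $Q$ weakly NW of $z$.

Repeating this step, we find a pair in $J\times K$ whose members are weakly NW of $x$ and $x'$ respectively. By symmetry there is one whose members are weakly SE of them. Write $\Gamma=\Gamma(\alpha,z_0,\gamma)$. It follows that $x$ and $x'$ lie between $\alpha$ and $\gamma$, and that $z_0$ lies between $x$ and $x'$. Both points are then visible from $z_0$, so $(x,x')\in J\times K$.

If some point lay between the members of an open pair, we could refine the pair to a chain of at least three points, with consecutive ones open and mutually visible. A middle point would lie in $J\cap K$, which is empty. This proves the first statement.

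An open ascent must therefore join the last point of $J$ to the first point of $K$. But the point $c$ of a lower cross, or the point $b$ of an upper cross, occupies a column between them. The statement about $w^{-1}$ follows by transposition.
\end{proof}

\subsection{Gates}

Let $D'\subseteq D$ be admissible, and let $C=(p,p']$ be a column block. A {\bf gate} in $C$ for $D'$ is a pair of zeros $z=(p,t)$ and $z'=(p',t')$ of $D'$, with $\lo(C)\le t'<t<\hi(C)$, such that all other cells $(p,j)$ and $(p',j)$ with $t'\le j\le t$ lie in $D'$. We call $z$ its NW zero and $z'$ its SE zero. Gates in row blocks are defined by transposition. Unless we say otherwise, $D'=D$.

We find gates by {\bf shrinking}. Suppose $(p,t)$ and $(p',t')$ are zeros with $\lo(C)\le t'\le t<\hi(C)$, and there is no $j\in[t',t]$ for which $(p,j)$ and $(p',j)$ are both zeros. Then a closest such pair of zeros within $[t',t]$ is a gate. For $D'=D$, the condition on $j$ always holds, by Lemma~\ref{lem:red}(a).

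\begin{lemma}\label{lem:gate}
Let $z,z'$ be a gate in $C$ for $D'$. The point in row $t$ is left of $C$, and the point in row $t'+1$ is right of $C$. There is a covered cross $(a,b,c,e)$ with $b$, $M$, and $c$ in $C$. If $D'=D$, it can be chosen so that
\begin{itemize}
\item $a$ and $b$ are visible from $z$, and lie SW and NE of it;
\item $c$ and $e$ are visible from $z'$, and lie SW and NE of it.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, zeros are zeros of $D'$. The first statement holds because $z$ cannot be pushed down and $z'$ cannot be pushed up.

Consider pairs of points $(a,e)$ such that $a$ is SW of and visible from $z$, $e$ is NE of and visible from $z'$, and $a$ is higher than $e$. The points in rows $t$ and $t'+1$ form such a pair. Choose one with $\hgt(a)-\hgt(e)$ minimal. Let $b$ be the lowest point of $C$ above $a$, and $c$ the highest point of $C$ below $e$.

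The points between $b$ and $c$ are exactly the points of $C$ between $a$ and $e$. Suppose a point between $a$ and $e$ lay left of $C$. It would be weakly SW of a point $a'$ which is SW of and visible from $z$. This $a'$ is right of $a$, hence lower than $a$, and it is higher than $e$. That contradicts minimality. The right side is symmetric, so $(a,b,c,e)$ is a cross.

Next,
\begin{equation}\label{eq:sides}
(p,j)\in D'\text{ for }\hgt(c)\le j<t,\qquad (p',j)\in D'\text{ for }t'<j<\hgt(b).
\end{equation}
The first claim is part of the definition when $j\ge t'$. When $j<t'$, the cell $(p,j)$ is visible from $z'$. If it were a zero, $(p,t')$ would be one by $(*)$. The second claim is symmetric.

Let $y=(i,j)$ be a zero in $\square(a,c)$. If $i=p$, or if $i>p$ and $w(i)>j$, pushing left shows that $(p,j)$ is a zero. If $i>p$ and $w(i)\le j$, then $j>\hgt(e)$, and pushing right shows that $(p',j)$ is a zero. Both contradict \eqref{eq:sides}, so $i<p$. By $(*)$ and \eqref{eq:sides}, some point lies between $y$ and $z$. It is right of $a$, hence lower than $a$. So it lies between $a$ and $c$ and outside $C$, which puts it in $A_1$. Thus $y$ is SW of a point of $A_1$. The same argument applies to $\square(b,e)$, and the cross is covered.

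Finally let $D'=D$, and suppose $b$ is below $z$. A zero $(i,j)\in\square(a,b)$ would make $(p,j)$ a zero, by pushing left if $i\ge p$, and by $(*)$ with $z$ if $i<p$. So $(a,b)$ is open by \eqref{eq:sides}. This contradicts Lemma~\ref{lem:open}, since in type I one of $a,b$ is $\alpha$. Hence $b$ is the lowest point of $C$ above $z$, and it is visible from $z$. The argument for $c$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:walk}
Suppose $C_i$ is northern and has no gate.
\begin{enumerate}
\item[(a)] If $p\in C_i$ and $w(p)\le t<\hi(C_i)$, then $(p,t)\in D$.
\item[(b)] $C_i$ is not southern, so $i<k$. Either $C_{i+1}$ is northern or the ascent $p_i$ is open.
\item[(c)] Suppose $C_i,\dots,C_j$ are all northern without gates, and the first point of $C_i$ lies in the row block $(t,\hi(C_i)]$. Then $(p,t)\in D$ for $p_{i-1}<p\le p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cell $(p_{i-1},\hi(C_i)-1)$ is a zero, by pushing from the left boundary. If $(p,t)$ were a zero, we could push it right to $(p_i,t)$, and shrinking would give a gate.

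(b) If $C_i$ is southern, then $(p_i,\lo(C_i))$ is a zero. By (a), $C_i$ is then a single point, which is both a left-to-right maximum and a right-to-left minimum. Such a point lies on the graph of every $u\le w$, so (M3) applies, a contradiction. If $C_{i+1}$ is not northern, then $\hi(C_{i+1})<\hi(C_i)$, and $p_i$ is open by (a).

(c) Take the least $p$ in this range for which $(p,t)$ is a zero. By Lemma~\ref{lem:red}(b), $p>p_{i-1}+1$. The zero cannot be pushed left, so $w(p)\le t$. This contradicts (a) for the block containing $p$.
\end{proof}

\subsection{The sequence of blocks}

\begin{lemma}\label{lem:shape}
There are $\mu$ and $\nu\le\mu+1$ such that the northern column blocks are $C_1,\dots,C_\mu$, the southern ones are $C_\nu,\dots,C_k$, and those with a gate are $C_\nu,\dots,C_\mu$. If $\nu=\mu+1$, the ascent $p_\mu$ is open.
\end{lemma}

\begin{proof}
The block $C_1$ is northern and $C_k$ is southern. By Lemma~\ref{lem:walk}(b), being northern propagates to the right until it meets a block with a gate or an open ascent, and it must meet one. By rotation, being southern propagates to the left in the same way. If there is an open ascent, it is unique and there are no gates, by Lemmas~\ref{lem:open} and~\ref{lem:gate}. The lemma follows in this case, and also when exactly one block has a gate.

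By Lemma~\ref{lem:gate}, the only other possibility is in type I. There are then exactly two blocks with gates, $C_i\supseteq\{\alpha\}\cup J$ and $C_j\supseteq K\cup\{\gamma\}$, with $i<j$. Gates in $C_i$ give lower crosses, and gates in $C_j$ give upper crosses. Neither $w$ nor $w^{-1}$ has an open ascent, $C_i$ is northern, and $C_j$ is southern. We will show that $C_{i+1}$ is northern. By rotation, $C_{j-1}$ is then southern. So $C_i,\dots,C_j$ are all both northern and southern, and Lemma~\ref{lem:walk}(b) forces $j=i+1$, which completes the proof.

Let $y=(p_i,t)$ be the SE zero of a gate in $C_i$. Then $\gamma$ is NE of $y$ and visible from it. Let $x$ be the leftmost point NE of $y$. We claim that $x$ is a left-to-right maximum.

The point $x$ is weakly left of the point $b$ of an upper cross in $C_j$. So its column is strictly between those of $J$ and those of $K$, and $x$ cannot lie between $\alpha$ and $\gamma$. It is not below $\gamma$, by visibility. Hence it is above $\alpha$. By Lemma~\ref{lem:open}, there is a zero $(p,t')\in\square(\alpha,x)$. Then $(p_i,t')$ is a zero, by pushing right if $p\le p_i$, and by $(*)$ with $y$ if $p>p_i$. If $\hgt(x)<\hi(C_i)$, shrinking this zero and $(p_{i-1},\hi(C_i)-1)$ gives a gate in $C_i$ whose SE zero is above $\gamma$. This contradicts Lemma~\ref{lem:gate}. So $\hgt(x)>\hi(C_i)$, and the claim follows.

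By rotation, if $y'$ is the NW zero of a gate in $C_j$, then the rightmost point $x'$ SW of $y'$ is a right-to-left minimum. Note that $y'$ is above $\alpha$.

Suppose $C_{i+1}$ is not northern. Then $x\notin C_{i+1}$, so all of $C_{i+1}$ is below $y$, and $i+1<j$. Thus $x'$ lies in one of $C_{i+1},\dots,C_{j-1}$, and by propagation $C_{i+1}$ is southern. Its last point $f$ is SW of $\gamma$.

Let $\gamma$ lie in $R_{m+1}$, so that $\hgt(f)\le t_m$. The blocks $R_1,\dots,R_m$ contain neither $\alpha$ nor $\gamma$, so they have no gates. By the transpose of Lemma~\ref{lem:walk}(b) they are southern. The transpose of Lemma~\ref{lem:walk}(c) now gives
$$(p_i,t')\in D\quad\text{for }\hgt(f)\le t'\le t_m.$$
As $y$ is a zero and $t\ge\hgt(f)$, we get $t>t_m$. But the points in rows $t_m+1,\dots,t$ belong to $R_{m+1}$ and are right of $\gamma$. So $y$ can be pushed down to $(p_i,t_m)$, a contradiction.
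\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By rotation it suffices to prove that $\nu=2$. Lemma~\ref{lem:red}(b) shows that $R_1$ is not northern, so by transposition $\nu\ge2$. Assume $\nu\ge3$.

Let $f_1,\dots,f_\mu$ be the left-to-right maxima, so $f_i\in C_i$. By the transpose of Lemma~\ref{lem:shape}, they lie in consecutive row blocks. Let $R=(t_*,w(1)]$ be the row block of $f_1$. The row blocks below $R$ are southern and have no gates.

\medskip
\noindent\emph{Case 1: $C_\nu$ has a gate.} Then $w^{-1}$ has no open ascent, so $R$ has a gate too. Lemma~\ref{lem:walk}(c), applied to $C_2,\dots,C_{\nu-1}$, gives
\begin{equation}\label{eq:line}
(p,w(1))\in D\quad\text{for }p_1<p\le p_{\nu-1}.
\end{equation}
Choose a gate in $C_\nu$, with NW zero $z=(p_{\nu-1},t)$, and a gate in $R$, with NW zero $y=(p,w(1))$. Let $(a,b,c,e)$ and $(a',b',c',e')$ be the crosses given by Lemma~\ref{lem:gate} and its transpose. Thus $b,c\in C_\nu$ and $a',e'\in R$. The points $a',b'$ are visible from $y$ and lie SW and NE of it. The point $x$ in row $t$ is left of $z$, and the point in column $p+1$ is above $y$.

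We have $t>t_*$. Otherwise the row block of $x$ is southern without a gate. Its SE end is a right-to-left minimum, so lies right of $z$, and the transpose of Lemma~\ref{lem:walk}(a) gives $z\in D$.

In type I, the two crosses are of the same kind. Indeed, if the first were lower and the second upper, then $b=\alpha=a'\in R$. As $x$ is SW of $b$, it would lie in a lower row block, contrary to $t>t_*$. This argument did not use $\nu\ge3$, so its transpose excludes the opposite combination. In both types, therefore,
\begin{equation}\label{eq:same}
b=b'\qquad\text{or}\qquad (a,c)=(a',c').
\end{equation}

If $t\le w(1)$, we could push $z$ up to $(p_{\nu-1},w(1))$, contrary to \eqref{eq:line}. So $t>w(1)$, and $x\notin C_1$. By \eqref{eq:same}, $b'$ is not right of $C_\nu$, so $p<p_\nu$. If $p\ge p_{\nu-1}$, we could push $y$ left to $(p_{\nu-1},w(1))$. So \eqref{eq:line} forces $p\le p_1$.

Hence $x$ lies between $y$ and $z$. It hides $a'$ from $z$ and $b$ from $y$. Therefore $a'\ne a$ and $b\ne b'$, contradicting \eqref{eq:same}.

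\medskip
\noindent\emph{Case 2: $\nu=\mu+1$, so $\mu\ge2$.} The ascent $p_\mu$ is open, so there is no covered cross. Hence no row block has a gate, and $t_*$ is an open ascent of $w^{-1}$. By Lemma~\ref{lem:open}, columns $p_\mu$ and $p_\mu+1$ hold the last point of $J$ and the first point of $K$. Likewise, rows $t_*$ and $t_*+1$ hold the highest point of $J$ and the lowest point of $K$.

Put $p=p_{\mu-1}$ and $t=\hgt(f_{\mu-1})$, so $t_*<t<\hi(C_\mu)$. The cell $(p,t)$ is a zero, by pushing from the left boundary. Let $x$ be the highest point of $J\cap C_\mu$, let $t'=\hgt(x)$, and put $y=(p_\mu,t')$. Let $D'$ be the union of all sets $\Gamma(a,z,c)\subseteq D$ that do not contain $y$. It is admissible, and $(p,t)$ and $y$ are zeros of $D'$. We will show that
\begin{equation}\label{eq:last}
(p,j)\in D'\text{ for }t'\le j<t,\qquad\text{and}\qquad (p_\mu,t)\in D'.
\end{equation}
Shrinking then gives a gate in $C_\mu$ for $D'$, and Lemma~\ref{lem:gate} gives a covered cross. This is the desired contradiction.

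First, the cells $(p,j)$ lie in $D$. For $j\ge t_*$, this is Lemma~\ref{lem:walk}(c), transposed and rotated, applied to the row blocks of $f_{\mu-1},\dots,f_1$. If $t'\le j<t_*$, then the highest point of $J$ is left of $C_\mu$. So $(p,j)$ lies in $\square(\alpha,\gamma)$ and is neither SW of a point of $J$ nor NE of a point of $K$. That is, it lies in $\Gamma$.

Lemma~\ref{lem:extend} now gives a set $\Gamma(a,(p,j),c)\subseteq D$. If it contained $y$, then $c$ would be SE of $y$, and $x$ would hide $c$ from $(p,j)$. So $(p,j)\in D'$.

Finally, $z=(p_\mu,t)$ lies in $D$ by Lemma~\ref{lem:walk}(a). Let $x'$ be the highest point of $K$ below $z$, which exists since $t>t_*$. If $x'$ is the first point of $K$, it hides from $z$ every point SE of $y$, and we conclude by Lemma~\ref{lem:extend} as before.

Otherwise $z$ is below the first point of $K$, and hence below $\alpha$. Every point between $\alpha$ and $\gamma$ is weakly SW of a point of $J$ or weakly NE of a point of $K$. So $\alpha$ and $x'$ are visible from $z$. The cells of $\Gamma(\alpha,z,x')$ are above $J$ and above $y$. None is NE of a point of $K$, because the points of $K$ left of $x'$ are NE of $z$. Thus $\Gamma(\alpha,z,x')\subseteq\Gamma\setminus\{y\}$, and $z\in D'$. This proves \eqref{eq:last}.
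\end{proof}

\end{document}
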